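\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\arcosh}{arcosh}

\title{The strongest suppressors of selection on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moran process describes how a mutant of fitness $r>1$ spreads through a population living on a graph. A suppressor of selection is a graph on which a mutant placed at a uniformly chosen vertex is unlikely to take over. We show that the smallest fixation probability among connected undirected graphs with $n$ vertices is, up to constant factors,
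$n^{-1}\sqrt{\log n}\,\exp(\gamma_r\sqrt{\log n})$, with an explicit constant $\gamma_r$. The best previous bounds were $n^{-1+o(1)}$ from below and $O(n^{-1/2})$ from above. The lower bound rests on comparing the dual branching-coalescing random walks with an auxiliary system that has a product invariant law.
\end{abstract}

\noindent{\it MSC 2020.} Primary 60K35; secondary 60J27, 05C81, 92D15.\\
{\it Keywords.} Moran process, fixation probability, suppressor of selection, branching-coalescing random walks, Bernoulli net.

\tableofcontents

\section{Introduction and main result}\label{S:intro}

The Moran process \cite{Mor58} is a basic model for the competition between a resident type and a mutant type of relative fitness $r$. Lieberman, Hauert and Nowak \cite{LHN05} placed the population on a finite graph and asked how the graph affects the \emph{fixation probability}, which is the chance that a single mutant at a uniformly chosen vertex takes over. For $r=1$, this probability is $1/n$ on every connected graph with $n$ vertices. For $r>1$, it is $(1-r^{-1})/(1-r^{-n})$ on every connected regular graph. Irregular graphs can raise this value, in which case they are called \emph{amplifiers} of selection, or lower it, in which case they are called \emph{suppressors}. This leads to two extremal questions: how strong can an amplifier be, and how strong can a suppressor be?

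For amplifiers, the answer is known. Up to logarithmic factors, the smallest extinction probability is $n^{-1/2}$ on directed graphs and $n^{-1/3}$ on undirected graphs. This is due to Galanis, G\"obel, Goldberg, Lapinskas and Richerby \cite{GGGLR17}, Giakkoupis \cite{Gia16}, and Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister \cite{GLLMPP19}. Directed suppressors are also understood, since there are strongly connected directed graphs with fixation probability $O(1/n)$, which is the neutral order of magnitude \cite{GLR20}.

Much less is known about undirected suppressors. Mertzios, Nikoletseas, Raptopoulos and Spirakis \cite{MNRS13} found graphs that lower the fixation probability by a constant factor when $r$ is not too large. Giakkoupis \cite{Gia16} gave the first examples in which it tends to zero, at the rate $O(n^{-1/4}\log n)$. Goldberg, Lapinskas and Richerby \cite{GLR20} improved this to $O(n^{-1/2})$. They also proved that undirected graphs cannot switch selection off: for $r>1$, the fixation probability exceeds $1/n$ by a factor that grows faster than any power of $\log n$. Their lower bound has the form $n^{-1+o(1)}$. These are the best bounds we know of, and they leave even the polynomial order of the strongest suppressors open.

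In this paper, we determine the smallest fixation probability up to constant factors, for every $r>1$ and every $n$. Both of the previous bounds are improved.

\subsection{Model and main result}\label{S:model}

Let $G=(V,E)$ be a connected simple undirected graph with $n\geq2$ vertices. We write $x\sim y$ if $\{x,y\}\in E$, and $d_x$ for the degree of $x$. Fix $r>1$. Each vertex carries one individual, which is either a mutant with fitness $r$ or a resident with fitness $1$. In each step of the (birth-death) \emph{Moran process}, an individual is chosen with probability proportional to its fitness, and a copy of it replaces the individual at a uniformly chosen neighbour.

The set of mutants is eventually absorbed in $\emptyset$ (extinction) or in $V$ (fixation). Let $\rho(A)$ be the probability of fixation when the initial set of mutants is $A$, and let $\rho_x:=\rho(\{x\})$. We set
\begin{equation}\label{Mdef}
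M(G):=\sum_{x\in V}\rho_x\qquad\text{and}\qquad f_r(G):=\frac{M(G)}{n}.
\end{equation}
Let $f^{\min}_r(n)$ be the minimum of $f_r(G)$ over all connected simple graphs with $n$ vertices. Finally, define $\gamma_r>0$ by
\begin{equation}\label{gamma}
\gamma_r^2:=2+\frac{(8r^2-4)\arcosh r-2(r^2+1)\log r}{r^2-1}-\frac{4r}{\sqrt{r^2-1}}.
\end{equation}
The right-hand side is positive by Lemma~\ref{L:var} below. Throughout the paper, logarithms are natural, and $C$ denotes a positive finite constant that depends only on $r$ and may change from line to line.

\begin{theorem}[Strongest suppressors]\label{T:main}
For every $r>1$, there exists $C$ such that for all $n\geq2$,
\begin{equation}\label{main}
\frac1C\,\frac{\sqrt{\log n}}{n}\,e^{\gamma_r\sqrt{\log n}}
\;\leq\; f^{\min}_r(n)\;\leq\;
C\,\frac{\sqrt{\log n}}{n}\,e^{\gamma_r\sqrt{\log n}}.
\end{equation}
\end{theorem}

\begin{remark}
We have $\gamma_2=2.713\ldots$, while $\gamma_r^2\sim6\log r$ as $r\to\infty$ and $\gamma_r^2\sim\frac{16}{3}\sqrt{2(r-1)}$ as $r\downarrow1$. Theorem~\ref{T:main} concerns fixed $r$. We make no claim about how $C$ depends on $r$.
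\end{remark}

\begin{remark}
The graphs that attain the upper bound depend on $r$. There is nevertheless a single sequence $(G_n)$, with $G_n$ on $n$ vertices, such that $f_r(G_n)=n^{-1+o(1)}$ for every $r>1$. Indeed, $f_r(G)$ is nondecreasing in $r$ by the construction in Section~\ref{S:graph}. It therefore suffices to let $G_n$ be a minimiser for a fitness $r_n$ that tends to infinity sufficiently slowly.
\end{remark}

\subsection{Proof strategy}\label{S:strategy}

We first describe the earlier ideas that we use, and then explain how they are combined.

\subsubsection{Previous results: potentials and Bernoulli nets}

For $r=1$, the sum of $1/d_x$ over all mutants is a martingale. For $r>1$, it is a submartingale, a fact used in \cite{DGMRSS14} to bound the absorption time. Weighted versions of this potential are the main tool of \cite{GLR20}. The undirected suppressors of \cite{Gia16,GLR20} consist of a bounded number of classes of vertices with very different degrees. Our graphs are of the same general kind, with a growing number of classes.

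The Moran process is a biased voter model, and as such it is dual to a system of branching-coalescing random walks, see \cite{BG81,KN97}. Our treatment of the dual follows an idea of Sun, Swart and Yu \cite{SSY24}, introduced in their proof that branching-coalescing random walks on $\mathbb Z$ converge to the Brownian net. The invariant law of their system is not explicit. They couple the system to an auxiliary one, the \emph{Bernoulli net}, whose stationary set of paths, or \emph{backbone}, has a product law. They identify this law by means of a product martingale for the dual biased voter model, and then transfer density bounds through the coupling. Product martingales were used earlier to compute fixation probabilities on special graphs \cite{MGP14}.

\subsubsection{New result: matching bounds}

The number $M(G)$ in \eqref{Mdef} is the expected size of the backbone $\xi$ of the dual system. The problem is thus to minimise the stationary number of branching-coalescing random walks. If coalescence could be ignored, then $\eta_x:=d_x\rho_x$ would solve the linear equation
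\begin{equation}\label{Sdef}
S\eta(x)=0,\qquad\text{where}\quad S\eta(x):=\sum_{y\sim x}c_{xy}\,(r\eta_y-\eta_x)\quad\text{and}\quad c_{xy}:=\frac1{d_xd_y}.
\end{equation}
We call $S\eta(x)$ the \emph{surplus} of $\eta$ at $x$.

\medskip\noindent
{\bf Lower bound.} We construct a Bernoulli net on an arbitrary graph. It is contained in the dual system, whereas the Bernoulli net of \cite{SSY24} contains the system of interest, and its density at $x$ is of order $1/d_x$. When $M(G)$ is small, coalescence should be negligible at vertices of high degree. This does not follow from a first moment bound on $|\xi|$, since the density could come from rare and very large configurations. The Bernoulli net bounds from below the probability that $\xi$ meets any given set, which allows us to discard such configurations. The outcome is Proposition~\ref{P:linear}: there is a function $\eta$, bounded away from zero, which has almost no positive surplus at vertices of high degree.

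Every edge contributes a positive amount to the total surplus. What is produced at high degrees must therefore be carried to vertices of low degree. It can be carried only along edges where $\eta$ drops by a factor $\beta>r$, and on such an edge the amount carried is multiplied by
\begin{equation}\label{Gamma}
\Gamma(\beta):=\frac{r\beta-1}{\beta-r}=r+\frac{r^2-1}{\beta-r}.
\end{equation}
A long route thus multiplies the load many times, while a short route needs large jumps in degree. Either one forces $M(G)$ to be large. The best balance is a route with about $\sqrt{\log n}$ steps, and optimising the factors $\beta$ along it yields $\gamma_r$.

\medskip\noindent
{\bf Upper bound.} We build a graph with one layer for each step of the optimal route. The sizes and degrees of the layers are tuned so that an explicit function $\eta$ has nonpositive surplus except at the leaves. A supermartingale argument then gives $\rho_x\leq\eta_x/d_x$.

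\subsection{Outline}

Section~\ref{S:back} recalls the duality and states the variational problem behind $\gamma_r$. In Section~\ref{S:bern}, we construct the Bernoulli net and use it to linearise the stationarity equations. The lower bound in Theorem~\ref{T:main} is proved in Section~\ref{S:lower} and the upper bound in Section~\ref{S:upper}. The variational problem is solved in the Appendix.

\section{Background}\label{S:back}

In Subsection~\ref{S:graph}, we express fixation probabilities in terms of the dual system. In Subsection~\ref{S:var}, we state the one-variable optimisation problem that is shared by the two bounds.

\subsection{Graphical construction and the backbone}\label{S:graph}

We use the standard graphical construction of additive particle systems \cite{Gri79}. For each ordered pair $(y,x)$ of neighbours, draw \emph{neutral arrows} from $y$ to $x$ at the times of a Poisson process with rate $1/d_y$, and \emph{selective arrows} from $y$ to $x$ at rate $(r-1)/d_y$. All these Poisson processes are independent. At a neutral arrow, $x$ takes the type of $y$. At a selective arrow, $x$ becomes a mutant if $y$ is a mutant, and otherwise nothing happens. We call this system of arrows the \emph{Moran net}.

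Let $A^B_{s,t}$ be the set of mutants at time $t$ when it equals $B$ at time $s\leq t$. As a process in $t$, it has generator
\begin{equation}\label{gen}
\Gi F(A)=\sum_{\substack{x\in A,\ y\notin A\\ x\sim y}}\Big\{\frac r{d_x}\big(F(A\cup\{y\})-F(A)\big)+\frac1{d_y}\big(F(A\setminus\{x\})-F(A)\big)\Big\}.
\end{equation}
This is the Moran process in continuous time, with each individual reproducing at a rate equal to its fitness, so it has the fixation probabilities $\rho(B)$. The construction is additive, that is, $A^B_{s,t}=\bigcup_{x\in B}A^{\{x\}}_{s,t}$.

For fixed $t$ and $B$, the set $\{x:A^{\{x\}}_{t-s,t}\cap B\neq\emptyset\}$ is a Markov process in $s\geq0$, which we call the \emph{dual process}. Reading the arrows backwards in time shows that, for every $y\sim x$,
\begin{equation}\label{dual}
\begin{array}{l}
\text{a particle at $x$ jumps to $y$ at rate $1/d_y$,}\\[3pt]
\text{a particle at $x$ places a new particle at $y$ at rate $(r-1)/d_y$,}
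\end{array}
\end{equation}
and that particles at the same vertex coalesce. We define the \emph{backbone} at time $s$ by
\[
\xi(s):=\big\{x\in V: A^{\{x\}}_{s,t}=V\text{ for some }t\geq s\big\},\qquad \xi:=\xi(0).
\]

\begin{lemma}[Fixation and the backbone]\label{L:backbone}
The law of $\xi$ is invariant for the dual process, and $\rho(B)=\P(\xi\cap B\neq\emptyset)$ for all $B\subset V$. In particular, $M(G)=\E|\xi|\geq1$.
\end{lemma}

\begin{proof}
Each $A^{\{x\}}_{s,t}$ is eventually absorbed in $\emptyset$ or $V$. By additivity, the process started from $B$ at time $s$ therefore fixates if and only if $B$ meets $\xi(s)$. This gives the formula for $\rho(B)$, and the choice $B=V$ shows that $\xi\neq\emptyset$. It also gives $\xi(0)=\{x:A^{\{x\}}_{0,s}\cap\xi(s)\neq\emptyset\}$ for $s>0$. Since $\xi(s)$ has the same law as $\xi(0)$ and is independent of the arrows before time $s$, this law is invariant.
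\end{proof}

\subsection{A variational problem}\label{S:var}

With $\Gamma$ as in \eqref{Gamma}, define
\begin{equation}\label{phi}
\varphi(s):=\inf_{\beta>r}\big\{\log\beta+s\log\Gamma(\beta)\big\}\quad(0\leq s\leq1),
\qquad I:=\int_0^1\varphi(s)\,\di s.
\end{equation}
Note that $\Gamma(\beta)>r$ for all $\beta>r$. The following facts are proved in the Appendix.

\begin{lemma}[Optimal slopes]\label{L:var}\leavevmode
\begin{itemize}
\item[\rm(i)] The function $\varphi$ is continuous and increasing, $\varphi(0)=\log r$, and $4I=\gamma_r^2$.
\item[\rm(ii)] For $s\in(0,1]$, the infimum in \eqref{phi} is attained at a unique point $\hat\beta(s)$, and
$r+s(r^2-1)/r\leq\hat\beta(s)\leq2r$.
\item[\rm(iii)] The function $\chi(s):=\log\hat\beta(s)+\log\Gamma(\hat\beta(s))$ is decreasing on $(0,1]$, and $\int_0^1\chi(s)\,\di s=2I-\log r$.
\end{itemize}
\end{lemma}

We will write
\begin{equation}\label{Psi}
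\Psi(\Lambda):=\sqrt\Lambda\,e^{2\sqrt{I\Lambda}}\qquad(\Lambda>0).
\end{equation}
By Lemma~\ref{L:var}(i), Theorem~\ref{T:main} says that the minimum of $M(G)$ is of order $\Psi(\log n)$. Since $1\leq M(G)\leq n$, it suffices to prove this for large $n$.

\section{Auxiliary Bernoulli net}\label{S:bern}

Fix a graph $G$ and write $M:=M(G)$. In Subsection~\ref{S:coup}, we find a Bernoulli net inside the Moran net. In Subsection~\ref{S:lin}, we use it to obtain a one-sided approximate solution of \eqref{Sdef}. We set
\[
\kappa:=1-\frac1r\qquad\text{and}\qquad\mu(B):=\sum_{x\in B}\frac1{d_x}\quad(B\subset V).
\]

\subsection{Coupling and product invariant law}\label{S:coup}

Keep all neutral arrows, and keep each selective arrow pointing to $x$ independently with probability $1/d_x$. We call the resulting system the \emph{Bernoulli net}. Let $\tilde A^B_{s,t}$ and $\tilde\xi$ be defined from it in the same way as $A^B_{s,t}$ and $\xi$ are defined from the Moran net. Deleting selective arrows can only shrink the set of mutants, so $\tilde\xi\subset\xi$ almost surely.

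\begin{lemma}[Product law and comparison]\label{L:bern}
The set $\tilde\xi$ has the law of a random set that contains each $x\in V$ independently with probability
\[
p_x:=\frac{r-1}{d_x+r-1},
\]
conditioned to be nonempty. Consequently, for all $B\subset V$ and $x\in V$,
\begin{equation}\label{comp}
\P(\xi\cap B\neq\emptyset)\geq1-e^{-\kappa\mu(B)},\qquad
\rho_x\geq\frac\kappa{d_x},\qquad \mu(V)\leq\frac M\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(A):=\prod_{x\in A}(1-p_x)$, and consider neighbours $x\in A$ and $y\notin A$. In the Bernoulli net, $x$ turns $y$ into a mutant at rate $\frac1{d_x}(1+\frac{r-1}{d_y})$, and $y$ turns $x$ into a resident at rate $\frac1{d_y}$. This pair contributes
\[
\Phi(A)\Big\{-\frac{d_y+r-1}{d_xd_y}\,p_y+\frac1{d_y}\,\frac{p_x}{1-p_x}\Big\}
=\Phi(A)\Big\{-\frac{r-1}{d_xd_y}+\frac{r-1}{d_xd_y}\Big\}=0
\]
to the drift of $\Phi$. Hence $\Phi(\tilde A^B_{0,t})$ is a bounded martingale. Letting $t\to\infty$ and arguing as in Lemma~\ref{L:backbone}, we get
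\[
\P(\tilde\xi\cap B\neq\emptyset)=\frac{1-\Phi(B)}{1-\Phi(V)}\qquad(B\subset V).
\]
These probabilities identify the law of $\tilde\xi$. Since $\tilde\xi\subset\xi$, we have $\P(\xi\cap B\neq\emptyset)\geq1-\Phi(B)$. The first two bounds in \eqref{comp} now follow from $p_x\geq\kappa/d_x$, and the third follows by summing the second over $x$.
\end{proof}

A bound of the same order as $\rho_x\geq\kappa/d_x$ is contained in \cite{MS18}. We will also need the bound for sets.

\subsection{Removing coalescence at high degrees}\label{S:lin}

The next proposition contains all the probabilistic input to the lower bound.

\begin{proposition}[Linearisation]\label{P:linear}
Let $D>64M^2$. Then there exists $\eta:V\to[\kappa/4,\infty)$ such that
\begin{equation}\label{linear}
\sum_{x\in V}\frac{\eta_x}{d_x}\leq M
\qquad\text{and}\qquad
\sum_{x:\,d_x\geq D}\big(S\eta(x)\big)_+\leq\frac{(2r+2)M^2}{\kappa\sqrt D}.
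\end{equation}
\end{proposition}

\begin{proof}
Consider the convex compact sets
\begin{align*}
\mathcal U&:=\big\{u\in\R^V:\ \kappa/(4d_x)\leq u_x\leq\rho_x\text{ for all }x\big\},\\
\mathcal T&:=\big\{g\in[0,1]^V:\ g_x=0\text{ whenever }d_x<D\big\}.
\end{align*}
The set $\mathcal U$ is nonempty by \eqref{comp}. Let
\[
Lg(x):=\sum_{y\sim x}\frac{rg_y-g_x}{d_y},\qquad\langle u,Lg\rangle:=\sum_{x\in V}u_x\,Lg(x).
\]
If $\eta_x=d_xu_x$, then exchanging the order of summation gives $\langle u,Lg\rangle=\sum_xg_x\,S\eta(x)$. The second sum in \eqref{linear} is therefore equal to $\max_{g\in\mathcal T}\langle u,Lg\rangle$. By the minimax theorem for bilinear forms, it suffices to find, for each fixed $g\in\mathcal T$, some $u\in\mathcal U$ with
\begin{equation}\label{goal}
\langle u,Lg\rangle\leq(2r+2)\,\theta M^2/\kappa,\qquad\text{where }\theta:=D^{-1/2}.
\end{equation}
Note that $\theta\leq\theta M<1/8$.

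\medskip\noindent
{\bf Step 1.} We test the stationarity of $\xi$ against a product function. Set
\[
h:=\theta g,\qquad\Pi(B):=\prod_{x\in B}(1-h_x),\qquad v_x:=\E\big[\Pi(\xi)1_{\{x\in\xi\}}\big]\leq\rho_x.
\]
Let $x\in B$ and $y\sim x$. By \eqref{dual}, the transitions from $x$ to $y$ contribute $\Pi(B)/d_y$ times the following quantity to the drift of $\Pi$ under the dual process:
\[
\frac{h_x-h_y}{1-h_x}-(r-1)h_y\quad\text{if }y\notin B,
\qquad\qquad
\frac{h_x}{1-h_x}\quad\text{if }y\in B.
\]
In both cases, this quantity is at most $h_x-rh_y+2\theta^2+rh_y1_{\{y\in B\}}$. Since $h_y=0$ unless $d_y\geq D$, the drift of $\Pi$ at $B$ is at most
\[
\Pi(B)\Big\{-\theta\sum_{x\in B}Lg(x)+2\theta^2\mu(V)|B|+\frac{r|B|}D\sum_{y\in B}h_y\Big\}.
\]
We have $\Pi(B)\leq\exp(-\sum_{y\in B}h_y)$, and hence $\Pi(B)\sum_{y\in B}h_y\leq1$. By Lemma~\ref{L:backbone}, the drift at $B=\xi$ has mean zero. Taking expectations and dividing by $\theta$, we obtain
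\begin{equation}\label{step1}
\langle v,Lg\rangle\leq2\theta\mu(V)M+r\theta M.
\end{equation}

\medskip\noindent
{\bf Step 2.} We use the Bernoulli net to show that $v$ is close to $\mathcal U$. Let $B_0:=\{x:v_x<\kappa/(4d_x)\}$. Suppose that $B\subset B_0$ and $t:=\kappa\mu(B)\leq1$. By \eqref{comp} and the bound $1-\Pi(\xi)\leq\theta|\xi|$,
\[
\frac t4\geq\sum_{x\in B}v_x\geq\E\big[\Pi(\xi)1_{\{\xi\cap B\neq\emptyset\}}\big]\geq1-e^{-t}-\theta M\geq\frac t2-\theta M.
\]
Thus $t\leq4\theta M<1/2$. Every vertex has $\kappa/d_x\leq1$. So if $\kappa\mu(B_0)$ were larger than $1$, some $B\subset B_0$ would have $\kappa\mu(B)\in[1/2,1]$, which we have just excluded. We may therefore take $B=B_0$, and we conclude that $\kappa\mu(B_0)\leq4\theta M$.

\medskip\noindent
{\bf Step 3.} Let $u_x:=\max\{v_x,\kappa/(4d_x)\}$. Then $u\in\mathcal U$, and $\sum_x(u_x-v_x)\leq\theta M$ by Step~2. Since $u\geq v$ and $Lg\leq r\mu(V)$, it follows from \eqref{step1} that
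\[
\langle u,Lg\rangle\leq(r+2)\,\theta\mu(V)M+r\theta M.
\]
This implies \eqref{goal}, because $\mu(V)\leq M/\kappa$ and $M/\kappa\geq1$.
\end{proof}

\section{The lower bound}\label{S:lower}

The main result of this section is Theorem~\ref{T:lower}. In Subsection~\ref{S:cost}, we bound the cost of carrying surplus along a single path from high to low degrees. In Subsection~\ref{S:lowproof}, we turn this cost into a test function for the surplus.

\subsection{The cost of a path}\label{S:cost}

\begin{lemma}[Path inequality]\label{L:path}
Let $k\geq1$ and $\Lambda\geq1$. Let $\beta_1,\ldots,\beta_k>r$, and let $\delta_0,\ldots,\delta_k>0$ satisfy $\delta_0/\delta_k\geq e^\Lambda$. Then
\begin{equation}\label{Sigma}
\Sigma:=\beta_1\cdots\beta_k\sum_{i=1}^k\frac{\delta_{i-1}}{\beta_i\delta_i}\prod_{j=1}^{i-1}\Gamma(\beta_j)\;\geq\;\frac{\Psi(\Lambda)}C.
\end{equation}
\end{lemma}

\begin{proof}
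The inequality of arithmetic and geometric means gives
\[
\log\Sigma\geq\log k+\frac\Lambda k+\frac1k\sum_{j=1}^k\big\{(k-1)\log\beta_j+(k-j)\log\Gamma(\beta_j)\big\}.
\]
If $k\geq2$, then the $j$-th summand is at least $(k-1)\varphi(\frac{k-j}{k-1})$. As $\varphi$ is positive and increasing, the sum is at least $(k-1)^2I\geq k(k-2)I$. This last bound is trivial for $k=1$. With $k_0:=\sqrt{\Lambda/I}$, we conclude that
\[
\Sigma\geq e^{-2I}\,k\,e^{kI+\Lambda/k}=e^{-2I}\,e^{2\sqrt{I\Lambda}}\;k\,e^{I(k-k_0)^2/k}.
\]
If $k\geq k_0/2$, this proves the claim. If $k<k_0/2$, then $e^{I(k-k_0)^2/k}\geq e^{Ik_0/2}\geq Ik_0/2$, and the claim follows as well.
\end{proof}

\subsection{Proof of the lower bound}\label{S:lowproof}

\begin{theorem}[Lower bound]\label{T:lower}
For all large $n$, every connected graph $G$ with $n$ vertices satisfies $M(G)\geq\Psi(\log n)/C$.
\end{theorem}

\begin{proof}
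We may assume that $M\leq\Psi(\log n)$, so that $\log M\leq C\sqrt{\log n}$. Let $D:=C_0M^4$, let $\eta$ be given by Proposition~\ref{P:linear}, and put $u_x:=\eta_x/d_x$. We choose $C_0>64$, depending only on $r$, so large that \eqref{linear} gives
\begin{equation}\label{leak}
\frac4\kappa\sum_{x:\,d_x\geq D}\big(S\eta(x)\big)_+\leq\frac{r-1}8.
\end{equation}

\medskip\noindent
{\bf Step 1.} We find a set of edges at high degrees on which the sum of the $c_{xy}$ is bounded away from zero. Let $H:=\{x:d_x\geq|E|/(2n)\}$, and let $E_H$ be the set of edges with both ends in $H$. At most $|E|/2$ edges meet $V\setminus H$, so $|E_H|\geq|E|/2$. Moreover,
$\sum_{\{x,y\}\in E_H}d_xd_y\leq\frac12(\sum_xd_x)^2=2|E|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cH}
\sum_{\{x,y\}\in E_H}c_{xy}\geq\frac{|E_H|^2}{2|E|^2}\geq\frac18.
\end{equation}
The same inequality gives $2|E|\mu(V)\geq n^2$. Together with \eqref{comp}, this shows that for $x\in H$,
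\begin{equation}\label{dH}
d_x\geq\frac{\kappa n}{4M}=De^\Lambda,\qquad\text{where}\quad\Lambda:=\log\frac{\kappa n}{4MD}\geq\log n-C\sqrt{\log n}.
\end{equation}
For large $n$, we have $\Lambda\geq1$ and $\sqrt\Lambda\geq\sqrt{\log n}-C$. Hence $\Psi(\Lambda)\geq\Psi(\log n)/C$.

\medskip\noindent
{\bf Step 2.} We define a test function. It is a distance label of the kind used in linear programming duality for flows with gains. Call an ordered pair $(x,y)$ of neighbours \emph{steep} if $\eta_x>r\eta_y$. A \emph{descent} from $x$ is a sequence $x=x_0,\ldots,x_k$ with $k\geq0$, such that each pair $(x_{i-1},x_i)$ is steep and $d_{x_k}<D$. With $\beta_i:=\eta_{x_{i-1}}/\eta_{x_i}$, the \emph{cost} of this descent is
\[
\sum_{i=1}^k\frac{u_{x_i}}{u_{x_{i-1}}}\prod_{j=1}^{i-1}\Gamma(\beta_j).
\]
Let $K(x)$ be the least cost of a descent from $x$, with $K(x):=\infty$ if there is none. Then $K(x)=0$ if $d_x<D$. Adding a first step to a descent shows that
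\begin{equation}\label{bellman}
K(x)\leq\frac{u_y}{u_x}+\Gamma(\eta_x/\eta_y)K(y)\qquad\text{for every steep pair }(x,y).
\end{equation}

Consider a descent from $x\in H$. We have $\eta_x\geq\frac\kappa4\beta_1\cdots\beta_k$ and $u_{x_i}/u_{x_{i-1}}=d_{x_{i-1}}/(\beta_id_{x_i})$. By \eqref{dH}, we have $k\geq1$, and Lemma~\ref{L:path} applies with $\delta_i=d_{x_i}$. Hence there is a constant $C_1$, depending only on $r$, such that
\[
\eta_xK(x)\geq M_*:=\Psi(\log n)/C_1\qquad(x\in H).
\]
We set
\[
g_x:=\min\Big\{\frac1{\eta_x},\frac{K(x)}{M_*}\Big\}\qquad(x\in V).
\]
Then $0\leq g\leq4/\kappa$. Furthermore, $g_x=0$ if $d_x<D$, and $g_x=1/\eta_x$ if $x\in H$.

\medskip\noindent
{\bf Step 3.} We sum the surplus against $g$. By \eqref{leak},
\begin{equation}\label{sumT}
\frac{r-1}8\geq\sum_{x\in V}g_x\,S\eta(x)=\sum_{\{x,y\}\in E}T_{xy},
\end{equation}
where
\[
T_{xy}:=c_{xy}\big\{g_x(r\eta_y-\eta_x)+g_y(r\eta_x-\eta_y)\big\}.
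\]
Label the ends of each edge so that $\beta:=\eta_x/\eta_y\geq1$. There are three cases.

If $\{x,y\}\in E_H$, then $T_{xy}=c_{xy}(r\beta+r/\beta-2)\geq2(r-1)c_{xy}$.

If $\{x,y\}\notin E_H$ and $\beta\leq r$, then both terms in $T_{xy}$ are nonnegative.

If $\{x,y\}\notin E_H$ and $\beta>r$, then
\[
T_{xy}=c_{xy}(\eta_x-r\eta_y)\big(\Gamma(\beta)g_y-g_x\big),\qquad\text{with}\quad0<c_{xy}(\eta_x-r\eta_y)\leq\frac{u_x}{d_y}.
\]
When $g_y=1/\eta_y$, we have $\Gamma(\beta)g_y\geq1/\eta_x\geq g_x$. When $g_y=K(y)/M_*$, \eqref{bellman} gives $\Gamma(\beta)g_y-g_x\geq-u_y/(M_*u_x)$. Either way, $T_{xy}\geq-u_y/(M_*d_y)$.

Each vertex $y$ belongs to $d_y$ edges, and $\sum_yu_y\leq M$. The edges of the third kind therefore contribute at least $-M/M_*$ in total. Combining this with \eqref{cH} and \eqref{sumT}, we arrive at
\[
\frac{r-1}8\geq\frac{r-1}4-\frac M{M_*}.
\]
Thus $M\geq(r-1)M_*/8$, as required.
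\end{proof}

\section{The upper bound}\label{S:upper}

In this section, we construct graphs that match Theorem~\ref{T:lower}. Subsection~\ref{S:crit} gives a criterion in terms of the surplus. We choose the weights of the layers in Subsection~\ref{S:weights}, build the graph in Subsection~\ref{S:constr}, and verify the criterion in Subsection~\ref{S:upproof}.

\subsection{An upper bound criterion}\label{S:crit}

\begin{lemma}[Supersolutions]\label{L:super}
Let $G$ be connected and let $\eta:V\to(0,\infty)$. Suppose that $\eta_x\geq d_x$ for at least one vertex $x$, and that $S\eta(x)\leq0$ for every $x$ with $\eta_x<d_x$. Then $\rho_x\leq\eta_x/d_x$ for all $x\in V$.
\end{lemma}

\begin{proof}
Let $U(A):=\sum_{x\in A}\eta_x/d_x$. By \eqref{gen},
\[
\Gi U(A)=\sum_{\substack{x\in A,\ y\notin A\\x\sim y}}c_{xy}(r\eta_y-\eta_x)
=\sum_{x\in A}S\eta(x)-(r-1)\sum_{\substack{\{x,y\}\in E\\x,y\in A}}c_{xy}(\eta_x+\eta_y).
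\]
If $U(A)<1$, then $\eta_x<d_x$ for all $x\in A$, so $\Gi U(A)\leq0$. Hence $U(A^{\{x\}}_{0,t})$, stopped when it first enters $[1,\infty)$, is a nonnegative supermartingale. It enters $[1,\infty)$ with probability at most $\eta_x/d_x$. Since $U(V)\geq1$, it does so on the event of fixation.
\end{proof}

\subsection{Choice of the weights}\label{S:weights}

From now on, $n$ is large and
\begin{equation}\label{kdef}
k:=\big\lceil\sqrt{(\log n)/I}\,\big\rceil.
\end{equation}
The graph will have layers $V_0,\ldots,V_{k+1}$. The function $\eta$ will take a constant value $\eta_i$ on $V_i$, and the sum of $c_{xy}$ over the edges between $V_{i-1}$ and $V_i$ will be close to a number $c_i$. With $\hat\beta$ as in Lemma~\ref{L:var}, set
\[
\beta_i:=\hat\beta(i/k),\quad\eta_i:=\beta_1\cdots\beta_i\quad(1\leq i\leq k),\qquad\eta_0:=1,\qquad\eta_{k+1}:=r\eta_k.
\]
Define positive numbers $c_i$ by $c_{k+1}:=1$ and the backward recursion
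\begin{equation}\label{crec}
c_i(\eta_i-r\eta_{i-1})=\Big(1+\frac1k\Big)c_{i+1}(r\eta_{i+1}-\eta_i)\qquad(1\leq i\leq k).
\end{equation}
The factor $1+1/k$ leaves room for rounding errors.

\begin{lemma}[Size of the weights]\label{L:weights}
Let $F_i:=c_i\eta_i$. Then for $1\leq i\leq k$,
\begin{equation}\label{Fbd}
c_{i+1}\leq Cc_i,\qquad r^2-1\leq c_i\leq F_i\leq Ck\,r^{-k}e^{2kI}.
\end{equation}
Moreover,
\begin{equation}\label{Fsum}
\sum_{i=1}^k\log F_i\leq k^2I+Ck.
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta_{i+1}\geq r\eta_i$, \eqref{crec} gives $c_i\geq(r^2-1)c_{i+1}$. For $i<k$, we have $r\eta_{i+1}-\eta_i=\Gamma(\beta_{i+1})(\eta_{i+1}-r\eta_i)$, so the recursion is solved by
\[
F_i=(r^2-1)\Big(1+\frac1k\Big)^{k+1-i}\frac{\beta_i}{\beta_i-r}\;\eta_k\prod_{j=i+1}^k\Gamma(\beta_j).
\]
In particular, $F_i\geq(r^2-1)\eta_k$, and hence $c_i\geq r^2-1$. Also $c_i\leq F_i$, since $\eta_i\geq1$. By Lemma~\ref{L:var}(ii),
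\begin{equation}\label{Fi}
F_i\leq C\,\frac ki\,\prod_{j=1}^k\beta_j\prod_{j=i+1}^k\Gamma(\beta_j).
\end{equation}
By Lemma~\ref{L:var}(iii), the logarithm of the two products together is at most $\sum_{j=1}^k\chi(j/k)\leq k(2I-\log r)$. This completes the proof of \eqref{Fbd}. Finally, \eqref{Fi} and the bound $\sum_{i=1}^k\log(k/i)\leq k$ give
\[
\sum_{i=1}^k\log F_i\leq Ck+\sum_{j=1}^k\big\{k\log\beta_j+j\log\Gamma(\beta_j)\big\}=Ck+k\sum_{j=1}^k\varphi(j/k).
\]
The last sum is at most $kI+\varphi(1)$, because $\varphi$ is positive and increasing.
\end{proof}

\subsection{Construction of the graph}\label{S:constr}

We first choose the ratios $q_i$ between the sizes of consecutive layers. Layer $i$ will contribute about $F_iq_i$ to the sum $\sum_x\eta_x/d_x$. We aim to keep each contribution below
\[
W:=C_2\,e^{2kI},
\]
where $C_2\geq1$ is a constant to be chosen. Let $R:=r^{k/4}$, and fix an integer $l\geq3$, depending only on $r$, such that $r^{(l-3)/4}\geq e^{2I}$. For any fixed $C_2$ and all large $n$, \eqref{Fbd} implies that
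\begin{equation}\label{Qbd}
R^3\leq W/F_i\leq R^{l-2}\qquad(1\leq i\leq k).
\end{equation}

\begin{lemma}[Growth ratios]\label{L:ratios}
We can choose $C_2$, depending only on $r$, such that for all large $n$ there are real numbers $q_1,\ldots,q_k$ with $Wq_1\cdots q_k=n$ and
\[
q_1=1,\qquad q_i=R\quad(2\leq i\leq l),\qquad R\leq q_i\leq W/F_i\quad(l<i\leq k).
\]
\end{lemma}

\begin{proof}
For the smallest admissible $q_i$, the logarithm of $Wq_1\cdots q_k$ is $\frac14k^2\log r+O(k)$. For large $n$, this is less than $(k-1)^2I\leq\log n$, since $I\geq\log r$. For the largest admissible $q_i$, by \eqref{Fsum} and the bound $F_i\geq r^2-1$, the logarithm is at least
\[
\sum_{i=l+1}^k\log\frac W{F_i}\geq(k-l)(2kI+\log C_2)-k^2I-Ck,
\]
where $C$ does not depend on $C_2$. If $C_2$ is large and $k\geq2l$, then this is at least $k^2I\geq\log n$. The claim follows by continuity.
\end{proof}

We fix $C_2$ and $(q_i)$ as in Lemma~\ref{L:ratios}, and define the integers
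\begin{gather*}
m_i:=\lceil Wq_1\cdots q_i\rceil\quad(0\leq i<k),\qquad a_0:=1,\qquad a_i:=\lceil m_{i-1}/c_i\rceil\quad(1\leq i\leq k),\\
m_{k+1}:=a_k,\qquad m_k:=n-m_{k+1}-\sum_{i=0}^{k-1}m_i.
\end{gather*}
We write $X\approx Y$ if $|X/Y-1|\leq C/R$. Since $c_i\geq r^2-1$, we have $a_i\leq Cm_{i-1}$ for $1\leq i\leq k$. As $q_i\geq R$ for $i\geq2$, it follows that $n-m_k\leq Cn/R$. Moreover, $W\geq R$, and $m_{i-1}/c_i\geq W/F_i\geq R^3$ by \eqref{Qbd}. Therefore
\begin{equation}\label{approx}
m_i\approx Wq_1\cdots q_i\quad(0\leq i\leq k),\qquad a_i\approx\frac{m_{i-1}}{c_i}\quad\text{and}\quad a_i\geq R^3\quad(1\leq i\leq k).
\end{equation}
In particular, for large $n$ we have $a_i\leq m_{i+1}$ for all $0\leq i\leq k$.

Let $V_0,\ldots,V_{k+1}$ be disjoint sets with $|V_i|=m_i$. For each $0\leq i\leq k$, arrange $V_{i+1}$ in a cyclic order. Go through the vertices of $V_i$ one at a time, and join each of them to the next $a_i$ vertices of $V_{i+1}$, continuing from where the previous vertex stopped. This defines a simple graph $G_n$ with $n$ vertices. The vertices in $V_0$ are leaves, the layer $V_k$ contains almost all vertices, and $V_{k+1}$ is completely joined to $V_k$. Each vertex outside $V_{k+1}$ has a neighbour in the next layer, so $G_n$ is connected.

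\begin{lemma}[Degrees and jump rates]\label{L:rates}
Let $1\leq i\leq k$ and $x\in V_i$. Then $d_x\approx m_{i-1}/c_i$, and
\begin{equation}\label{rates}
\sum_{y\in V_{i-1},\ y\sim x}\frac1{d_y}\approx\frac{m_{i-1}}{m_i},
\qquad
\sum_{y\in V_{i+1},\ y\sim x}\frac1{d_y}\approx\frac{m_{i-1}}{m_i}\,\frac{c_{i+1}}{c_i}.
\end{equation}
\end{lemma}

\begin{proof}
The vertex $x$ has $a_i$ neighbours in $V_{i+1}$. It has $\lfloor b_i\rfloor$ or $\lceil b_i\rceil$ neighbours in $V_{i-1}$, where $b_i:=m_{i-1}a_{i-1}/m_i$. We first check that this rounding is harmless. We have $b_1=1$. For $i\geq2$, we have $b_i\approx a_{i-1}/q_i$, and we claim that $a_{i-1}/q_i\geq R^2$. For $i\leq l$, this holds because $a_{i-1}\geq R^3$ and $q_i=R$. For $i>l$, \eqref{Qbd} gives
\[
a_{i-1}\geq\frac{W}{F_{i-1}}\,q_1\cdots q_{i-2}\geq R^3R^{l-2}\geq R^3q_i.
\]
Hence, in all cases, the number of neighbours of $x$ in $V_{i-1}$ is $\approx b_i$.

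Next, $b_1/a_1\leq R^{-3}$, while for $i\geq2$, \eqref{approx} and \eqref{Fbd} give
\[
\frac{b_i}{a_i}\approx\frac{c_i}{c_{i-1}\,q_{i-1}q_i}\leq\frac CR.
\]
Thus $d_x\approx a_i\approx m_{i-1}/c_i$. In the two remaining layers, the degrees are exactly $a_0=1$ on $V_0$ and $m_k=m_k/c_{k+1}$ on $V_{k+1}$. The first sum in \eqref{rates} is therefore $\approx b_i/a_{i-1}=m_{i-1}/m_i$, and the second is $\approx a_ic_{i+1}/m_i$. The claim follows from \eqref{approx}.
\end{proof}

\subsection{Proof of the upper bound}\label{S:upproof}

\begin{theorem}[Upper bound]\label{T:upper}
For all large $n$, the graph $G_n$ satisfies $M(G_n)\leq C\,\Psi(\log n)$.
\end{theorem}

\begin{proof}
Let $\eta$ be equal to $\eta_i$ on $V_i$. We check the conditions of Lemma~\ref{L:super}. For $x\in V_0$, we have $\eta_x=d_x=1$. For $x\in V_{k+1}$, we have $S\eta(x)=0$, since $\eta_{k+1}=r\eta_k$. For $x\in V_i$ with $1\leq i\leq k$, \eqref{rates} gives
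\[
d_x\,S\eta(x)\leq\frac{m_{i-1}}{m_ic_i}\Big\{\Big(1+\frac CR\Big)c_{i+1}(r\eta_{i+1}-\eta_i)-\Big(1-\frac CR\Big)c_i(\eta_i-r\eta_{i-1})\Big\}.
\]
By \eqref{crec}, this is negative for large $n$, because $R$ grows exponentially in $k$.

Lemma~\ref{L:super} now gives $M(G_n)\leq\sum_x\eta_x/d_x$. The layer $V_0$ contributes $\lceil W\rceil$ to this sum. For $1\leq i\leq k$, the layer $V_i$ contributes $\approx\eta_ic_im_i/m_{i-1}\approx F_iq_i$, and $F_iq_i\leq W$ by Lemma~\ref{L:ratios} and \eqref{Qbd}. The layer $V_{k+1}$ contributes $r\eta_km_{k+1}/m_k\leq CF_k\leq CW$. By \eqref{kdef}, we conclude that
\[
M(G_n)\leq CkW\leq Ck\,e^{2kI}\leq C\,\Psi(\log n).\qedhere
\]
\end{proof}

Theorem~\ref{T:main} follows from Theorems~\ref{T:lower} and~\ref{T:upper}, together with the identity $2\sqrt I=\gamma_r$.

\appendix
\section*{Appendix: Solution of the variational problem}
\addcontentsline{toc}{section}{Appendix: Solution of the variational problem}

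\begin{proof}[Proof of Lemma~\ref{L:var}]
For $\beta>r$, we have
\[
\frac{\di}{\di\beta}\big\{\log\beta+s\log\Gamma(\beta)\big\}=\frac1\beta-\frac{s(r^2-1)}{(r\beta-1)(\beta-r)}.
\]
This has the same sign as $\sigma(\beta)-s$, where
\[
\sigma(\beta):=\frac{(r\beta-1)(\beta-r)}{(r^2-1)\beta}=\frac{r(\beta+\beta^{-1})-r^2-1}{r^2-1}.
\]
On $[r,\infty)$, we have $0<\sigma'\leq r/(r^2-1)$. Moreover, $\sigma(r)=0$ and $\sigma(\beta_*)=1$, where $\beta_*:=r+\sqrt{r^2-1}$. Hence the unique minimiser is $\hat\beta(s)=\sigma^{-1}(s)$. It is a smooth increasing function of $s$ and satisfies the bounds in (ii).

These bounds and \eqref{Gamma} give $\Gamma(\hat\beta(s))\leq r+r/s$. As $s\downarrow0$, we have $\hat\beta(s)\to r$, and therefore $\varphi(s)\to\log r=\varphi(0)$. Since the derivative in $\beta$ vanishes at $\hat\beta(s)$, we have $\varphi'(s)=\log\Gamma(\hat\beta(s))>0$ on $(0,1]$. It follows that
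\[
\log\hat\beta(s)=\varphi(s)-s\varphi'(s)\qquad\text{and}\qquad\chi(s)=\varphi(s)+(1-s)\varphi'(s).
\]
Integration by parts yields
\[
\int_0^1\log\hat\beta(s)\,\di s=2I-\varphi(1)\qquad\text{and}\qquad\int_0^1\chi(s)\,\di s=2I-\log r.
\]
The sign computation with $s=1$ shows that $\beta\Gamma(\beta)$ is decreasing on $(r,\beta_*]$. Hence $\chi$ is decreasing, which proves (iii).

It remains to evaluate $I$. From $\beta_*^2-2r\beta_*+1=0$ we get $\Gamma(\beta_*)=\beta_*$, so that $\varphi(1)=2\log\beta_*=2\arcosh r$. The substitution $s=\sigma(e^t)$ gives
\begin{align*}
\int_0^1\log\hat\beta(s)\,\di s
&=\frac{2r}{r^2-1}\Big[t\cosh t-\sinh t\Big]_{\log r}^{\arcosh r}\\
&=1+\frac{2r^2\arcosh r-(r^2+1)\log r}{r^2-1}-\frac{2r}{\sqrt{r^2-1}}.
\end{align*}
Inserting these two values into $4I=2\varphi(1)+2\int_0^1\log\hat\beta(s)\,\di s$, we obtain the right-hand side of \eqref{gamma}. This completes the proof of (i).
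\end{proof}

\end{document}
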